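\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem,hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\om}{\omega}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\setlist[enumerate]{itemsep=1pt,topsep=3pt,label=\textup{(\alph*)}}
\title{The optimal chromatic bound\\for graphs with no triangular wheel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calT$ be the class of graphs in which no wheel contains a triangle, and let $\chi^{(k)}(G)$ be the largest chromatic number of an induced subgraph of $G$ with clique number at most $k$. Wang and Wu showed that $\calT$ is Pollyanna by proving $\chi(G)\le\chi^{(k)}(G)\lceil\om(G)/k\rceil$ for $G\in\calT$ and $k\ge2$. We prove that
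$\chi(G)\le\chi^{(k)}(G)+\om(G)-k$ whenever $2\le k\le\om(G)$. This is best possible for all values of the parameters, even for wheel-free graphs. The bound follows from a structural theorem: every graph in $\calT$ has a stable set meeting all its maximal cliques of order at least three.
\end{abstract}

\section{Introduction}\label{sec:intro}
Graphs are finite and simple. We write $\chi(G)$ and $\om(G)$ for the chromatic number and the clique number, $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. We often identify an induced subgraph with its vertex set, and abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. A set $X$ \emph{sees} a vertex $v\notin X$ if $v$ has a neighbor in $X$. A \emph{big clique} is an inclusion-maximal clique of order at least three.

A \emph{hole} is a chordless cycle on at least four vertices. A hole and a further vertex, the \emph{center}, form a \emph{wheel} if the center has three or more neighbors on the hole. The wheel is \emph{triangular} if two of these neighbors are adjacent. We denote by $\calT$ the class of graphs without triangular wheels. Wheel-free graphs belong to $\calT$, and Davies~\cite{Davies} proved that they include Burling's triangle-free graphs of large chromatic number~\cite{Burling}. A bound on $\chi$ in $\calT$ must therefore involve more than $\om$. The natural additional parameter is
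\[
 \chi^{(k)}(G)=\max\{\chi(G[X]):X\subseteq V(G),\ \om(G[X])\le k\}.
\]

A function $f$ is a \emph{binding function} for a class if $\chi(H)\le f(\om(H))$ for all induced subgraphs $H$ of its members, and the class is then \emph{$\chi$-bounded}. Bria\'nski, Davies and Walczak~\cite{BDW} found $\chi$-bounded classes with no polynomial binding function. Chudnovsky, Cook, Davies and Oum~\cite{CCDO} call a class \emph{Pollyanna} if its intersection with each $\chi$-bounded class does have a polynomial binding function, and they asked whether wheel-free graphs form such a class.

Wang and Wu~\cite{WW} answered this question. They proved that, for $k\ge2$, every $G\in\calT$ can be colored with $\lceil\om(G)/k\rceil$ colors, even from lists, so that no $K_{k+1}$ is monochromatic. They deduced that
\begin{equation}\label{eq:WW}
 \chi(G)\le\chi^{(k)}(G)\lceil\om(G)/k\rceil .
\end{equation}
For the much smaller class of (theta, wheel)-free graphs, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c~\cite{RTV} had shown that $\chi\le\max\{3,\om\}$. Our main result replaces the product in \eqref{eq:WW} by a sum and determines the exact bound.

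\begin{theorem}\label{thm:main}
If $G\in\calT$ and $2\le k\le\om(G)$, then
\[
 \chi(G)\le\chi^{(k)}(G)+\om(G)-k .
\]
For all integers $\om,m\ge2$ there is a wheel-free graph $G$ with $\om(G)=\om$ and $\chi^{(2)}(G)=m$ that attains equality for every such $k$.
\end{theorem}

Thus, inside any $\chi$-bounded class, the graphs of $\calT$ satisfy $\chi\le\om+O(1)$. The upper bound comes from the following structural result.

\begin{theorem}\label{thm:stable}
Every graph $G\in\calT$ has a stable set meeting every big clique. More precisely, let $C$ be a possibly empty clique and let $S\subseteq C$ with $|S|\le1$. Then there is a stable set $I$ with $I\cap C=S$ that meets every big clique other than $C$.
\end{theorem}

Rabern~\cite{Rabern} and King~\cite{King} found stable sets meeting all maximum cliques when the clique number is close to the maximum degree, using Haxell's work on independent transversals~\cite{Haxell}. We have no bound on the degrees. Instead we extend a partial solution outward, in the spirit of Gy\'arf\'as's path argument~\cite{Gyarfas}, and show that the only obstacle to extension is an induced tree of cliques. These trees resemble the configurations in Haxell's proof. The main difficulty comes from vertices that lie in several big cliques.

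Section~\ref{sec:sealed} collects local properties of big cliques, and Section~\ref{sec:stable} proves Theorem~\ref{thm:stable}. Section~\ref{sec:pollyanna} derives the coloring results, and Section~\ref{sec:examples} constructs the extremal graphs.

\section{Big cliques and sealed sets}\label{sec:sealed}

In this section and the next, until the proof of Theorem~\ref{thm:stable}, $G$ is a connected graph in $\calT$ with no \emph{clique cutset}. That is, deleting a clique never disconnects $G$. Part (a) below is \cite[Lemma~2.1]{WW}, whose argument is due to Diot, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c~\cite{DRTV}. We recall that argument for completeness.

\begin{lemma}\label{lem:local}
Let $K$ be a big clique and let $p$ be a vertex.
\begin{enumerate}
\item A vertex outside $K$ has at most one neighbor in $K$.
\item No induced path of $G-K$ sees three vertices of $K$.
\item A vertex $r\notin N[p]$ has at most one neighbor $y$ such that $py$ is an edge of a triangle.
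\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise some clique $C$ with $|C|\ge2$ has two nonadjacent common neighbors. Choose $C$ maximal with this property, and take a shortest path $P$ in $G-C$ joining two such vertices. By these choices, no interior vertex of $P$ is adjacent to all of $C$. Pick distinct $x,y\in C$ so that the first interior vertex with a neighbor in $C$, if there is one, is adjacent to $x$ but not to $y$. Then $y$ and the subpath of $P$ between the first two neighbors of $y$ form a hole, and $x$ is the center of a triangular wheel.

(b) In a shortest such path, each end sees a vertex of $K$ that the rest of the path does not see. These two vertices complete the path to a hole, and the third vertex is the center of a triangular wheel.

(c) Suppose $y_1,y_2$ are two such neighbors. By (a), $H=py_1ry_2p$ is a hole. Say that $w\notin H$ is \emph{attached} to an edge of $H$ if it is adjacent to both its ends. By (a), $w$ then has no other neighbor on $H$.

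Write $H=xyy'x'x$, let $w$ be attached to $xy$, and let $M$ be the big clique containing $w,x,y$. As there is no clique cutset, $G-M$ is connected and contains a neighbor of $w$. Let $R$ be a shortest path in $G-M$ from a neighbor of $w$ to a vertex $w'$ with a neighbor in $\{x',y'\}$. By (b), $w'$ is adjacent to both $x'$ and $y'$, and $R$ sees neither $x$ nor $y$. So $wR$ joins vertices attached to opposite edges, and its interior sees no vertex of $H$. No path with such an interior joins $w$ to a vertex attached to $yy'$: deleting $w$ from a shortest one and appending $y'x'$ would contradict (b). By symmetry this holds for any two consecutive edges of $H$.

Starting from the edges $py_1$ and $py_2$, we therefore get two disjoint paths with no edge between them. Together with $p$ and $r$ they form a hole, and $y_1$ is the center of a triangular wheel.
\end{proof}

Let $W\subseteq V(G)$. A \emph{$W$-path} is an induced path of length at least two whose ends, and no other vertices, are in $W$. We call $W$ \emph{sealed} if every $W$-path is contained in a hole. In particular, cliques are sealed. Lemma~\ref{lem:local}(b) has the following consequence.
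\begin{equation}\label{eq:extend}
\parbox{0.86\textwidth}{Let $K$ be a big clique with $K\setminus W=\{w\}$. A nontrivial induced path that ends at $w$ and has no other vertex in $K$ extends at $w$, by a vertex of $K\cap W$, to a longer induced path.}
\end{equation}
Indeed, the rest of the path sees $w$, so it sees at most one vertex of $K\cap W$.

\begin{lemma}\label{lem:sealed}
Let $W$ be sealed. Then $W\cup N(v)$ is sealed for every $v\in W$, and $W+w$ is sealed whenever $K\setminus W=\{w\}$ for a big clique $K$.
\end{lemma}

\begin{proof}
A $(W\cup N(v))$-path with an end outside $W$ becomes a hole or a $W$-path when $v$ is added. A $(W+w)$-path ending at $w$ extends to a $W$-path by \eqref{eq:extend}.
\end{proof}

Relative to $W$, a \emph{tail} is an induced path whose first vertex, and no other vertex, is in $W$. Two sets are \emph{separated} if they are disjoint and every edge between them has both ends in $W$.

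\begin{lemma}\label{lem:fan}
Let $W$ be sealed, let $K$ be a big clique, and let $b,c\in K$ be distinct.
\begin{enumerate}
\item If a hole or a $W$-path contains $b$ and $c$, then every other vertex of $K$ has only these two neighbors on it.
\item Suppose that $b,c\notin W$ and that a tail $P$ disjoint from $K$ sees $b$ and $c$. Then $K\cap W=\varnothing$. Moreover, there is no tail $Q$ ending at a third vertex $a\in K$ such that $Q-a$ is separated from $P$ and sees neither $b$ nor $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $G\in\calT$. For (b), a vertex $a\in K\cap W$ is itself such a tail $Q$, so it suffices to exclude $Q$. Shorten $P$ so that, say, its last vertex is its only neighbor of $c$, and it still sees $b$. By Lemma~\ref{lem:local}(b), $P$ does not see $a$. Hence $P\cup\{c\}\cup Q$ is a $W$-path or a hole. It contains $a$, $c$ and a third neighbor of $b$, contrary to (a).
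\end{proof}

\section{Stable sets meeting the big cliques}\label{sec:stable}

\subsection{Obstructions}

An \emph{instance} $(W,S,\calK)$ consists of a sealed set $W$ with $|W|\ge2$, a stable set $S\subseteq W$ of \emph{sources}, and a family $\calK$ of big cliques disjoint from $S$. A \emph{solution} is a stable set $I$ with $I\cap W=S$ that meets every member of $\calK$. The \emph{parts} of the instance are the sets $\{s\}$ for $s\in S$ and the sets $K\setminus W$ for $K\in\calK$. In the second case we call $K$ the \emph{clique of} the part.

An \emph{obstruction} is a nonempty family of pairwise disjoint parts whose union induces a graph $\Theta$ with two properties:
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item every vertex $v$ has exactly one neighbor $v^*$ in $\Theta$ outside its own part, called its \emph{mate};
\item the edges $vv^*$ form a tree on the set of parts.
\end{itemize}
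We also write $\Theta$ for the obstruction itself. A single empty part is an obstruction. Every other obstruction has at least two \emph{leaves}, which are exactly its one-vertex parts, and each of its induced paths extends to an induced path between two leaves. No stable set meets all $j$ parts of an obstruction, because $j-1$ edges cover its vertices.

\begin{theorem}\label{thm:dichotomy}
Every instance has a solution or an obstruction.
\end{theorem}

We begin with two properties of obstructions.

\begin{lemma}\label{lem:private}
If $K\setminus W$ is a part of an obstruction $\Theta$, then no vertex of $K\cap W$ has a neighbor in $\Theta-K$.
\end{lemma}

\begin{proof}
Suppose $a\in K\cap W$ has such a neighbor $m$. Take an induced path of $\Theta$ between two leaves that contains $m$ and meets $K$. Apply \eqref{eq:extend} in turn at each end that is not a source. The resulting $W$-path contains $m$ and two vertices of $K$. It avoids $a$, since $a$ has two neighbors on the original path. This contradicts Lemma~\ref{lem:fan}(a).
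\end{proof}

\begin{lemma}\label{lem:new}
Let $W$ be sealed, let $v\in W$, and put $W'=W\cup N(v)$. Let $\Theta$ be an obstruction for an instance $(W',S',\calK')$ in which no member of $\calK'$ contains $v$. Call a part \emph{new} if it is a source in $W'\setminus W$ or its clique meets $W'\setminus W$. If $\Theta$ has at least two new parts, then all its new parts are sources.
\end{lemma}

\begin{proof}
Note that $v\notin\Theta$, since otherwise $v$ and $v^*$ would be adjacent sources. Let $K$ be the clique of a new part. By Lemma~\ref{lem:local}(a), it has a unique vertex $h$ in $W'\setminus W$. Another new part, or its clique, contains a vertex $h'\in W'\setminus W$. By Lemma~\ref{lem:private} there is an induced path $vh'\cdots b$ that lies in $\Theta$ after $h'$ and meets $K$ only in $b$. Deleting $b$ leaves a tail, relative to $W$, that sees $h$ and $b$. Hence $K\cap W=\varnothing$ by Lemma~\ref{lem:fan}(b). This applies to every new part that is not a source, so no such part is a leaf.

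Continue the path through a second vertex $c$ of $K\setminus W'$ to a leaf $\ell$. If $\ell$ is a source, we obtain a hole or a $W$-path, according as $\ell$ is adjacent to $v$ or not. Otherwise $\{\ell\}$ is not new, and \eqref{eq:extend} gives a $W$-path. In each case $h$ has the three neighbors $v,b,c$ on it, contrary to Lemma~\ref{lem:fan}(a).
\end{proof}

\subsection{A minimal counterexample}

Suppose that $(W,S,\calK)$ is a counterexample to Theorem~\ref{thm:dichotomy}, with $|V(G)\setminus W|$ minimum and then $|\calK|$ minimum. Clearly $\calK\ne\varnothing$.

\begin{lemma}\label{lem:reduced}
No source has a neighbor outside $W$, and $|K\setminus W|\ge2$ for all $K\in\calK$.
\end{lemma}

\begin{proof}
Suppose that $s\in S$ has a neighbor outside $W$. The instance $(W\cup N(s),S,\calK)$ has no solution, so it has an obstruction $\Theta$. By Lemma~\ref{lem:new}, at most one part is new. If none is, then $\Theta$ is an obstruction for $(W,S,\calK)$. Otherwise the new part is $(K\setminus W)-h$ for some $K\in\calK$ and $h\in N(s)$. Restore $h$ to this part and add the part $\{s\}$. By Lemma~\ref{lem:private}, this gives an obstruction for $(W,S,\calK)$, a contradiction.

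No part is empty, as it would be an obstruction. If $K\setminus W=\{w\}$, add $w$ to $W$ and to $S$, and discard the members of $\calK$ containing $w$. The new instance has no solution, so it has an obstruction. Regarding the source $w$ as the part $K\setminus W$ makes this an obstruction for $(W,S,\calK)$.
\end{proof}

A \emph{boundary vertex} is a vertex of $W$ with a neighbor outside $W$. There are at least two, because $|W|\ge2$ and $G$ has no cut vertex. For a boundary vertex $p$, put $W_p=W\cup N(p)$. A \emph{$p$-terminal} is a vertex of $K\setminus W$ for some $K\in\calK$ containing $p$, and a \emph{terminal} is a $p$-terminal for some $p$. A \emph{$p$-tree} is an obstruction for an instance $(W_p,S',\calK')$ with $\calK'\subseteq\calK$, such that its leaves are sources, its sources are $p$-terminals, and the cliques of its other parts are disjoint from $N[p]$.

\begin{lemma}\label{lem:trees}
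If $p$ is a boundary vertex and $p\notin K\in\calK$, then $K$ is the clique of a part of some $p$-tree.
\end{lemma}

\begin{proof}
By minimality, $(W,S,\calK\setminus\{K\})$ has a solution $I$. Let $F$ be the set of $p$-terminals in $I$, and let $\calK'$ consist of the members of $\calK$ disjoint from $F$. None of these contains $p$. The instance $(W_p,S\cup F,\calK')$ has no solution, so it has an obstruction $\Theta$.

By Lemma~\ref{lem:reduced} and Lemma~\ref{lem:local}(a), no part of $\Theta$ is empty, no vertex of $S$ is in $\Theta$, and every leaf is new. By Lemma~\ref{lem:new}, all leaves are sources in $F$. Each other part has two vertices on an induced path between two sources. This path forms a hole with $p$, so the clique of the part avoids $N(p)$ by Lemma~\ref{lem:fan}(a). Thus $\Theta$ is a $p$-tree. If $K$ were not the clique of one of its parts, then $I$ would meet every part, which is impossible.
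\end{proof}

In particular, every member of $\calK$ that does not contain $p$ is disjoint from $N[p]$. Some member does not contain $p$, since otherwise $S$ together with one vertex from each set $K\setminus W$ would be a solution, by Lemma~\ref{lem:local}(a). So a $p$-tree exists, and its sources show that $p$ lies in at least two members of $\calK$. It follows that no member contains two boundary vertices: a second member through one of them would meet the neighborhood of the other. Writing $D=\bigcup_{K\in\calK}(K\setminus W)$, we have shown the following.
\begin{equation}\label{eq:terminals}
\parbox{0.86\textwidth}{Each member of $\calK$ has at most one vertex in $W$. A vertex of $D$ adjacent to a boundary vertex $p$ is a $p$-terminal, and it lies in exactly one member of $\calK$.}
\end{equation}

\subsection{Neighbors of terminals}

The key step is that a terminal adjacent to a vertex of a tree, from outside that vertex's part, must be its mate.

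\begin{proposition}\label{prop:mate}
Let $q$ be a boundary vertex and let $z$ be a nonsource vertex of a $q$-tree. If a terminal $u$ outside the part of $z$ is adjacent to $z$, then $u=z^*$.
\end{proposition}

Throughout this subsection we fix a boundary vertex $p$. Tails and separation are taken relative to the sealed set $W_p$. By Lemma~\ref{lem:local}(c), a vertex outside $W_p$ is adjacent to at most one $p$-terminal.

Let $n$ be a nonsource vertex of a $p$-tree $\Theta$. The component $B$ of $\Theta-n^*$ containing $n$ is a \emph{half-tree} with \emph{root} $n$, and the clique of the part of $n$ is its \emph{root clique}. For $x,y\in B$, let $B[x,y]$ be the unique induced path of $B$ from $x$ to $y$, and let $B[x,y)$ be that path with $y$ deleted. We use the following terms.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item The \emph{top} of a part is its vertex nearest to $n$. Its other vertices are \emph{lower}. The \emph{limb} of a lower vertex $c$ consists of all $x\in B$ with $c\in B[n,x]$.
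\item A \emph{route} is a path $B[n,\sigma]$ with $\sigma$ a source. Every vertex of $B$ lies on a route.
\item An \emph{exit} is a route, or a path $B[n,b]$ followed by a vertex $a\in W$, where $b$ is the top of a part whose clique contains $a$. By Lemma~\ref{lem:private}, a reversed exit is a tail.
\item A neighbor $m\in B-n$ of a vertex $r\notin B$ is a \emph{first neighbor} of $r$ if no interior vertex of $B[n,m]$ is adjacent to $r$.
\end{itemize}

In the next two lemmas, $B$ is a half-tree with root $n$ and root clique $K$, and $P$ is a tail disjoint from $B$, with last vertex $r\notin W_p$, such that $P-r$ is separated from $B-n$. Then $P$ also avoids the cliques of all parts of $B$.

\begin{lemma}\label{lem:root}
Suppose that $r$ has a neighbor in $B-n$ and that $n$ has a neighbor in $P\setminus W_p$. Then:
\begin{enumerate}
\item $K\cap W=\varnothing$, and there is no exit $E$ with $E-n$ separated from $P$;
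\item $r$ has a neighbor on every route and is nonadjacent to $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $a\in K-n$ \emph{free} if $a\in W$, or if $a$ lies on an exit $E$ with $E-n$ separated from $P$. Suppose that (a) fails, so that a free vertex exists. A vertex of $K-n$ whose limb has no neighbor of $r$ is also free. Since $|K|\ge3$, we can therefore choose a free vertex $a$ and a vertex $c\in K\setminus\{n,a\}$ whose limb contains a neighbor of $r$.

If this limb contains a first neighbor $m$ that is not a source, then the tail $P\,B[m,c)$ sees $n$ and $c$. As $a$ is free, this contradicts Lemma~\ref{lem:fan}(b). So the limb contains only one first neighbor, and it is a source $\sigma$. Let $b$ be the top of the part containing $\sigma^*$. Start at $\sigma$, follow $P$ backward from $r$ until a neighbor of $n$ is reached, and continue along $B[n,b)$. This tail sees $\sigma^*$ and $b$. If $b=n$, then $a$ again contradicts Lemma~\ref{lem:fan}(b). If $b\ne n$, then a third vertex of the clique containing $b$ and $\sigma^*$ either is in $W$ or has a limb with no neighbor of $r$. This gives the same contradiction and proves (a).

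By (a), $K-n$ has at least two limbs, and $r$ has a neighbor other than $n$ on every route. If $r$ were adjacent to $n$, a path through $r$ and its first neighbors in two limbs would see three vertices of $K$.
\end{proof}

\begin{lemma}\label{lem:blocked}
Suppose that $r$ is nonadjacent to $n$ and has a neighbor on every route. Suppose also that
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item $Y$ is an induced path from $n$ to $r$, disjoint from $W_p$, whose interior is separated from $B-n$;
\item $L$ is a tail ending at $n$, and $L-n$ is separated from $(B-n)+r$.
\end{itemize}
Then $B$ has a two-vertex part $\{b,c\}$, with top $b$, such that $c$ is a first neighbor of $r$.
\end{lemma}

\begin{proof}
The component $B_0$ of $B-N(r)$ containing $n$ has no source. Choose a part meeting $B_0$ as far from $n$ as possible, and let $b\in B_0$ be its top. For each lower vertex $c$ of this part, either $c$ or $c^*$ is adjacent to $r$.

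If $c^*$ is adjacent to $r$, there is a tail $Q_c$ in the limb of $c$ that ends at $c^*$ and has no other neighbor of $r$. This is trivial if $c^*$ is a source. Otherwise, Lemma~\ref{lem:root}(b) applied to the half-tree rooted at $c^*$ shows that any of its routes will do.

Suppose that the part has two lower vertices $c$ and $d$. If $c$ is adjacent to $r$, then $d$ is not, so $Y\cup B[n,d^*]$ is a hole. On it $c$ has the neighbors $b,d,r$, which is impossible. By symmetry, both $c^*$ and $d^*$ are adjacent to $r$, and we may assume that $d^*$ is not a source. The tail $Q_c\,r\,d^*$ sees $c$ and $d$, and the tail $L\cup B[n,b]$ contradicts Lemma~\ref{lem:fan}(b).

So the part is $\{b,c\}$, and its clique meets $W$. If $c$ is nonadjacent to $r$, then $Q_c\cup(Y-n)\cup B[n,b)$ is a tail that sees $b$ and $c$, contrary to Lemma~\ref{lem:fan}(b).
\end{proof}

\begin{lemma}\label{lem:through}
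Let $A$ be a half-tree whose root $z$ is adjacent to a $p$-terminal $u$. There is no tail $Q$ from a vertex of $N(p)-u$ to $z$ such that $Q-z$ is separated from $A-z$. Consequently, Proposition~\ref{prop:mate} holds when $q=p$ and $u$ is a $p$-terminal.
\end{lemma}

\begin{proof}
The consequence follows because, if $z^*\ne u$, a path from a source through $z^*$ to $z$ is such a tail.

Suppose that $Q$ exists. Let $K\in\calK$ contain $p$ and $u$, fix $t\in K\setminus\{p,u\}$, and put $X=A\cup Q$. Then $p,u\notin X$. Every vertex of $X$ lies on a path $Z$ formed by $Q$ and a route. The ends of $Z$ are in $N(p)$, and $Z$ has no chord except possibly an edge between its ends. If an end lies in $K$, then $Z-K$ sees three vertices of $K$. Hence $X\cap K=\varnothing$. If $t$ has a neighbor on $Z$, then $Z$ with a suitable end deleted sees $p,u,t$. Hence $X$ does not see $t$.

Next, $u$ has no neighbor in $A-z$. Such a neighbor would not be a source, as $X\cap K=\varnothing$. So there would be a tail, starting at $u$ and running in one limb, that sees $z$ and a second vertex of the root clique. By Lemma~\ref{lem:fan}(b), $u$ would have a neighbor in another limb of the root clique, and a path through $u$ would contradict Lemma~\ref{lem:local}(b).

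As $G$ has no clique cutset, we can take a shortest path $R$ in $G-K$ from a neighbor of $t$ to a vertex $r$ with a neighbor in $X$. Every induced path in $G[X+r]$ that starts at $r$ extends $R$ to an induced path. Lemma~\ref{lem:local}(b) therefore shows that $R$ sees neither $p$ nor $u$, and that
\begin{equation}\label{eq:star}
\text{no induced path in $G[X+r]$ starting at $r$ contains both $z$ and a vertex of $N(p)$.}
\end{equation}
If $r$ had no neighbor in $Q-z$, we could go from $r$ to $z$ within $A$ and continue along $Q$, contrary to \eqref{eq:star}. So $r$ has a neighbor in $Q-z$. Let $m$ be the neighbor of $r$ on $Q$ nearest to $z$. By \eqref{eq:star}, $m\notin N(p)$, and $r$ has a neighbor other than $z$ on every route of $A$.

Suppose that $r\in W$. By \eqref{eq:terminals}, $r$ belongs to the clique of a part of $A$. Some path $Z$ as above contains two vertices of this part and a further neighbor of $r$ in $Q-z$. This contradicts Lemma~\ref{lem:fan}(a). Thus $r\notin W_p$.

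Let $P$ be the subpath of $tR$ from its last vertex in $W_p$ to $r$. It is a tail, and $P-r$ has no neighbor in $X$. By Lemma~\ref{lem:root}(b), $r$ is nonadjacent to $z$. Apply Lemma~\ref{lem:blocked} to $A$, with $L=uz$ and with $Y$ running from $z$ along $Q$ to $m$ and then to $r$. We get a part $\{b,c\}$, whose clique meets $W$, and the tail $P\cup(Y-z)\cup A[z,b)$ sees $b$ and $c$. This contradicts Lemma~\ref{lem:fan}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mate}]
Let $u$ be a $p$-terminal, and suppose that the mate $n$ of $z$ in the $q$-tree is not $u$. Let $T$ be the clique of the part of $z$. Let $K$ be the clique of the part of $n$ or, if $n$ is a source, the member of $\calK$ containing $n$. Then $n\notin T$ and $z\notin K$. We have $p\notin T$, since otherwise $u$ would have two neighbors in $T$. So $z\notin W_p$, and $u$ is the only $p$-terminal adjacent to $z$. In particular $p\notin K$.

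Lemma~\ref{lem:trees} gives half-trees $A$ and $B$, in two $p$-trees, with roots $z$ and $n$ and root cliques $T$ and $K$. From now on, mates refer to these $p$-trees. Since they are induced, $n\notin A$ and $z\notin B$. By Lemma~\ref{lem:through}, $u$ is the mate of $z$, so $u$ has no neighbor in $A-z$. The same lemma shows that
\begin{equation}\label{eq:inB}
\text{a $p$-terminal adjacent to a nonsource vertex of $B-n$ belongs to $B$.}
\end{equation}
We show in four steps that a route of $B$ yields a tail forbidden by Lemma~\ref{lem:through}.

\smallskip\noindent\emph{Step 1: $z$ has no neighbor in $B-n$. In particular, $u\notin B$.}

If $u\notin B$, this follows from \eqref{eq:inB} and Lemma~\ref{lem:root}(b) with $P=uz$. Suppose that $u\in B$, and let $u$ lie in the limb of $c\in K$. By Lemma~\ref{lem:local}(b), $z$ has no neighbor in any other limb of $K$. If $z$ has a first neighbor $m\notin\{u,u^*\}$, then $m$ is not a source, and the tail $u\,z\,B[m,c)$ sees $n$ and $c$. A third vertex of $K$ then contradicts Lemma~\ref{lem:fan}(b). Otherwise, let $b$ be the top of the part containing $u^*$. The tail $u\,z\,B[n,b)$ sees $u^*$ and $b$. A third vertex of their clique is in $W$ or has a limb with no neighbor of $z$, again contrary to Lemma~\ref{lem:fan}(b).

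\smallskip\noindent\emph{Step 2: if $d\in T\setminus(W+z)$ has no neighbor in $B-n$, then its limb in $A$ is separated from $B-n$.}

Suppose not. By Step 1, $d\notin B$. If a vertex of the limb lies in $B$, then its predecessor on the path from $z$ has a neighbor in $B-n$. Together with \eqref{eq:inB}, this shows that some nonsource vertex $r$ of the limb has a neighbor in $B-n$. Choose $r$ nearest to $z$. Then $r\ne d$, so $r$ is nonadjacent to $z$, and Lemma~\ref{lem:root} applies to $B$ and $P=u\,A[z,r]$.

Hence Lemma~\ref{lem:blocked} applies as well. For $Y$ take $n$ followed by the subpath of $P$ from the last neighbor of $n$ to $r$. For $L$ take $un$ or $uzn$, whichever is induced. We obtain a part $\{b,c\}$, whose clique contains a vertex $a\in W$. By Lemma~\ref{lem:root}, this clique is not $K$, and $r$ has a first neighbor $m$ in a limb of $K$ not containing $c$. The induced path $A[z,r]\,B[m,b)$ sees $b$ and $c$, so it does not see $a$. Thus the exit $B[n,b]\,a$, with $n$ deleted, is separated from $P$. This contradicts Lemma~\ref{lem:root}(a).

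\smallskip\noindent\emph{Step 3: $A-z$ is separated from $B-n$.}

By Step 2, we may suppose that some $d\in T\setminus(W+z)$ has a neighbor in $B-n$. Lemma~\ref{lem:root} with $P=uzd$ shows that $B$ has at least two routes and that each of them sees $d$. Each also sees $z$, so none sees a third vertex $e\in T$. Choose a route $E$ whose source is nonadjacent to $d$. Lemma~\ref{lem:fan}(b), applied to $T$ and the reversal of $E$, shows that $e\notin W$ and that the limb of $e$ is not separated from $E$. By Step 2, $n$ must have a neighbor in this limb. Now follow $E$ from a neighbor of $d$ to $n$, and continue from a first neighbor of $n$ in the limb to $e^*$. This induced path sees $d,z,e$, a contradiction.

\smallskip\noindent\emph{Step 4.} Let $P$ be a reversed route of $B$. Its last vertex $n$ is adjacent to $z$. By Step 3 and Lemma~\ref{lem:root}(b) applied to $A$, the vertex $n$ has no neighbor in $A-z$. By Step 1, $Pz$ is a tail starting in $N(p)-u$. This contradicts Lemma~\ref{lem:through}.
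\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We first show that every member of $\calK$ meets $W$. Suppose not, and let $p,q$ be distinct boundary vertices. By Lemma~\ref{lem:trees}, some $p$-tree $\Theta$ has a part whose clique is disjoint from $W$. By Lemma~\ref{lem:private}, at most one part of $\Theta$ has $q$ in its clique. Root the tree of parts at that part if it exists, and at a source otherwise. Among the parts whose clique is disjoint from $W$, let $T$ be farthest from the root.

Two vertices of $T$ start induced paths leading away from the root to distinct sources $u_1,u_2$. All later vertices of these paths are terminals, and none is a $q$-terminal. Let $\Theta'$ be a $q$-tree having $T$ as a part. If a nonsource vertex of $\Theta'$ lies on one of the two paths and is followed there by its mate in $\Theta$, then this mate is also its mate in $\Theta'$, by Proposition~\ref{prop:mate}. The mate is not a source of $\Theta'$, so by \eqref{eq:terminals} the unique member of $\calK$ containing it gives a part of $\Theta'$. Proceeding along both paths, we find that $\Theta'$ has parts containing $u_1$ and $u_2$. These parts are distinct and both their cliques contain $p$, contrary to Lemma~\ref{lem:private}.

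Hence every vertex of $D$ is a terminal, and the sets $K\setminus W$ partition $D$. Each of them is a nonsource part of a $q$-tree for some $q$. By Proposition~\ref{prop:mate}, every vertex of $D$ has exactly one neighbor in $D$ outside its part. Contracting the parts therefore gives a multigraph of minimum degree at least two. By Hall's theorem we can assign to each part an incident edge, with distinct parts receiving distinct edges. In each part choose the end of its edge. The chosen vertices form a stable set, and adding $S$ gives a solution, by Lemma~\ref{lem:reduced}. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Now $G\in\calT$ is arbitrary. We use induction on $|V(G)|$ and may assume $|V(G)|\ge2$. Suppose that $G$ is disconnected or has a clique cutset. Then $G=G_1\cup G_2$ for proper induced subgraphs meeting in a possibly empty clique $C'$, with $C\subseteq V(G_1)$. Apply induction to $(G_1,C,S)$ to get $I_1$, and then to $(G_2,C',I_1\cap C')$ to get $I_2$. Every big clique of $G$ is a big clique of $G_1$, or a big clique of $G_2$ other than $C'$. So $I_1\cup I_2$ is as required.

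Otherwise, let $W$ be a maximal clique containing $C$. If $S=\varnothing$ and $W\ne C$, add a vertex of $W\setminus C$ to $S$. Let $\calK$ consist of the big cliques other than $W$ that are disjoint from $S$. Each has at least two vertices outside $W$, so an obstruction for $(W,S,\calK)$ would contain two sources. As $|S|\le1$, Theorem~\ref{thm:dichotomy} gives a solution, and this is the required set.
\end{proof}

\section{Colorings and Pollyanna classes}\label{sec:pollyanna}

\begin{corollary}\label{cor:partition}
If $G\in\calT$ and $2\le k\le\om(G)$, then $V(G)$ can be partitioned into $\om(G)-k$ stable sets and one set inducing a graph of clique number at most $k$.
\end{corollary}

\begin{proof}
While the clique number is at least three, deleting the stable set of Theorem~\ref{thm:stable} lowers it by one.
\end{proof}

This proves the inequality in Theorem~\ref{thm:main}. It also gives optimal colorings with prescribed clique bounds.

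\begin{corollary}\label{cor:capacities}
Let $G\in\calT$, and let $s_1,\dots,s_j$ be positive integers with $s_1\ge2$. There is a partition $V_1,\dots,V_j$ of $V(G)$ with $\om(G[V_i])\le s_i$ for all $i$ if and only if $s_1+\dots+s_j\ge\om(G)$.
\end{corollary}

\begin{proof}
A maximum clique shows necessity. For sufficiency we may assume $s_1\le\om(G)$. Apply Corollary~\ref{cor:partition} with $k=s_1$, and give at most $s_i$ of the stable sets to $V_i$ for each $i\ge2$.
\end{proof}

The case where all $s_i\ge2$ is contained in \cite[Theorem~3.1]{WW}. That theorem also holds for lists, and we do not claim a list version of Corollary~\ref{cor:capacities}.

\begin{corollary}\label{cor:pollyanna}
Let $m\ge2$, and let $\mathcal F$ be a class with $\chi^{(2)}(G)\le m$ for all $G\in\mathcal F$. Then $x\mapsto x+m-2$ is a binding function for $\calT\cap\mathcal F$. Every $\chi$-bounded class satisfies this hypothesis for some $m$.
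\end{corollary}

By the next section, this function cannot be lowered at any $x\ge2$ when $\mathcal F$ is the class of wheel-free graphs with $\chi^{(2)}\le m$.

\section{Examples}\label{sec:examples}

We start Burling's construction~\cite{Burling} from a tree of cliques. The operations below, and the invariants that exclude wheels, are those of Davies~\cite{Davies}. His graphs are triangle-free, so we check that the argument survives when triangles are allowed.

A \emph{graft} is a pair $(H,X)$ with $X\subseteq V(H)$. Call it \emph{clean} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is stable, and no vertex of $X$ is in a triangle;
\item no induced path contains three vertices of $X$;
\item no vertex has three neighbors on a hole, or on an induced path with both ends in $X$.
\end{enumerate}
By (i) and (ii), no hole contains three vertices of $X$. There are three operations at a vertex $x\in X$.
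\begin{itemize}[itemsep=1pt,topsep=3pt]
\item \emph{Cloning} adds to $H$ and to $X$ a vertex with the same neighbors as $x$.
\item \emph{Extending} adds a vertex adjacent only to $x$, which replaces $x$ in $X$.
\item \emph{Joining} a disjoint graft $(H',X')$ with $X'\neq\varnothing$ deletes $x$, adds all edges between $N_H(x)$ and $X'$, and replaces $x$ by $X'$ in $X$.
\end{itemize}

\begin{lemma}\label{lem:clean}
Applied to clean grafts, these operations produce clean grafts.
\end{lemma}

\begin{proof}
Condition (i) is immediate. For extending, a path ending at the new vertex can be shortened to end at $x$. For cloning, a hole or induced path containing both copies of $x$ is a $4$-cycle or a $3$-vertex path, and no vertex has three neighbors on it, by (i). If the hole or path contains one copy, the other copy has at most two neighbors on it. All remaining cases follow by symmetry between the copies.

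For joining, put $N=N_H(x)$ and $U=V(H')\setminus X'$. Deleting $U$ leaves a graft $H^*$ that arises from $(H,X)$ by cloning, and so is clean. Let $Z$ be a hole, or an induced path with both ends in $(X-x)\cup X'$. If $Z$ lies in $H'$ or in $H^*$, it has at most two vertices in $X'$. A vertex outside that subgraph has all its neighbors on $Z$ in $X'$, so (ii) and (iii) hold for $Z$.

Otherwise $Z$ contains a vertex $s\in N$ and a path $P$ with distinct ends in $X'$ and interior in $U$. Then $Z=P+s$ is a hole, and only (iii) needs checking. A vertex of $H-x$ has at most two neighbors on $Z$, because $N$ is stable. So does a vertex of $U$, by (iii) for $H'$. If a vertex of $X'\setminus Z$ had two neighbors on $P$, then rerouting $P$ through it would contradict (ii) for $H'$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
Let $H_1$ be $K_\om$ with a pendant vertex at each vertex, and let $X_1$ be the set of pendant vertices. This graft is clean. We define $(H_{i+1},X_{i+1})$ by joining a copy of a graft $J_i$ at each vertex of $X_i$. For $i<\om$, let $J_i=(H_1,X_1)$. For $i\ge\om$, obtain $J_i$ from $(H_i,X_i)$ by cloning each $y\in X_i$ and then extending at $y$. All these grafts are clean by Lemma~\ref{lem:clean}. Put $G_i=H_i-X_i$.

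We claim that in every proper coloring of $G_i$, the neighborhood of some vertex of $X_i$ receives at least $i$ colors. This is clear for $i=1$. Given a proper coloring of $G_{i+1}$, choose $x\in X_i$ whose neighborhood receives a set $\Gamma$ of at least $i$ colors, and consider the copy of $J_i$ joined at $x$. We may assume $|\Gamma|=i$.

If $i<\om$, some vertex of the new clique has a color outside $\Gamma$, and its pendant vertex proves the claim. If $i\ge\om$, choose $y$ in the copy of $X_i$ whose neighborhood in the copy of $G_i$ receives a set $\Gamma'$ of at least $i$ colors. If $\Gamma'\not\subseteq\Gamma$, the clone of $y$ proves the claim. Otherwise $\Gamma'=\Gamma$, so the color of $y$ is outside $\Gamma$, and the vertex added by extending at $y$ proves the claim.

The graph $G_\om$ is a disjoint union of copies of $K_\om$. For $i\ge\om$, the graph $G_{i+1}$ is a disjoint union of $G_i$ and copies of $H_i$. By (i), $\om(G_{i+1})=\om$ and $\chi^{(2)}(G_{i+1})\le\chi^{(2)}(G_i)+1$. Hence $G=G_{\om+m-2}$ is wheel-free, has clique number $\om$, and satisfies $\chi^{(2)}(G)\le m$ and $\chi(G)\ge\om+m-2$. Two applications of the upper bound give, for $2\le k\le\om$,
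\[
 \om+m-2\le\chi(G)\le\chi^{(k)}(G)+\om-k\le\chi^{(2)}(G)+\om-2\le\om+m-2 .
\]
Equality holds throughout.
\end{proof}

Finally, two examples show the limits of the hypotheses.
\begin{itemize}[leftmargin=2em]
\item Maximal cliques of order two cannot be included in Theorem~\ref{thm:stable}, and $k=1$ cannot be allowed in Theorem~\ref{thm:main}. The $5$-cycle is a counterexample to both.
\item In Theorem~\ref{thm:stable} it is not enough to exclude wheels whose center has three consecutive neighbors on the hole. The line graph of a triangle-free cubic graph has no such wheel. A stable set meeting all its big cliques would be a perfect matching of the cubic graph, and this need not exist.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BDW} M. Bria\'nski, J. Davies and B. Walczak, Separating polynomial $\chi$-boundedness from $\chi$-boundedness, \emph{Combinatorica} 44 (2024), 1--8.
\bibitem{Burling} J. P. Burling, \emph{On coloring problems of families of polytopes}, PhD thesis, University of Colorado, 1965.
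\bibitem{CCDO} M. Chudnovsky, L. Cook, J. Davies and S. Oum, Reuniting $\chi$-boundedness with polynomial $\chi$-boundedness, \emph{J. Combin. Theory Ser. B} 176 (2026), 30--73.
\bibitem{Davies} J. Davies, Triangle-free graphs with large chromatic number and no induced wheel, \emph{J. Graph Theory} (2023); arXiv:2104.05907.
\bibitem{DRTV} E. Diot, M. Radovanovi\'c, N. Trotignon and K. Vu\v{s}kovi\'c, The (theta, wheel)-free graphs Part I: only-prism and only-pyramid graphs, \emph{J. Combin. Theory Ser. B} 143 (2020); arXiv:1504.01862.
\bibitem{Gyarfas} A. Gy\'arf\'as, Problems from the world surrounding perfect graphs, \emph{Zastos. Mat.} 19 (1987), 413--441.
\bibitem{Haxell} P. E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001), 345--347.
\bibitem{King} A. D. King, Hitting all maximum cliques with a stable set using lopsided independent transversals, \emph{J. Graph Theory} 67 (2011), 300--305.
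\bibitem{Rabern} L. Rabern, On hitting all maximum cliques with an independent set, \emph{J. Graph Theory} 66 (2011), 32--37.
\bibitem{RTV} M. Radovanovi\'c, N. Trotignon and K. Vu\v{s}kovi\'c, The (theta, wheel)-free graphs Part III: cliques, stable sets and coloring, \emph{J. Combin. Theory Ser. B} 143 (2020); arXiv:1707.04205.
\bibitem{WW} H. Wang and R. Wu, Optimal $K_t$-free list colorings and the Pollyanna property of graphs with no triangular wheel, arXiv:2610.35225 (2026).
\end{thebibliography}

\end{document}
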